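\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\rest}{{\restriction}}
\newcommand{\lh}{\ell g}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\cA}{\mathscr A}
\newcommand{\cU}{\mathscr U}
\newcommand{\EF}{\mathrm{EF}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Rang}{\operatorname{Rang}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}:}

\begin{document}

\title{EF$^+$-Equivalent Non-Isomorphic Models without Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

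\begin{abstract}
Let $T\subseteq T_1$ be complete first order theories, with $T$ stable
and not strongly dependent, and let
$\lambda=\lambda^{<\lambda}\ge\aleph_1+|T_1|$. Shelah forced the existence
of two non-isomorphic models in $\PC(T_1,T)$, of cardinality $\lambda^+$,
that are $\EF^+$-equivalent in games of every length below $\lambda$.
We give a short proof that such models exist outright. The same argument
covers every $T$ that is not strongly stable, and yields in ZFC examples
for games of any prescribed length.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent\S0\quad Introduction
\medskip

\noindent\S1\quad Games and equivalences
\begin{quote}
[The game $\EF^+$ is defined. The isomorphism player wins it if her maps
respect a fixed filtration.]
\end{quote}

\noindent\S2\quad The properties of $T$ and models built on trees
\begin{quote}
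[A model $M(J)$ is attached to each tree $J$. If $J$ has no long branch,
then $M(J)$ has a property that behaves like strong stability.]
\end{quote}

\noindent\S3\quad Constructing EF$^+$-equivalent non-isomorphic models
\begin{quote}
[We find two trees, one with a long branch and one without, whose bounded
parts are translates of each other. The theorem follows.]
\end{quote}

\section{Introduction}

\subsection{Motivation}

How similar can two models of a theory be without being isomorphic?
A standard measure is the Ehrenfeucht--Fra\"iss\'e game. One player builds
a partial isomorphism while her opponent keeps naming elements that it must
cover, and we ask how long she can go on. In \cite{Sh897} Shelah introduced
a harder game, $\EF^+$, in which she may also have to match dimensions.
He proposed to classify theories by whether they have non-isomorphic models
that are equivalent in long games of this kind. His main result
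\cite[Claim 3.1]{Sh897} is the following.

\begin{enumerate}
\item[$\boxtimes$] Let $T\subseteq T_1$ be complete, let $T$ be stable and
not strongly dependent, and let
$\lambda=\lambda^{<\lambda}\ge\aleph_1+|T_1|$. Then some $\lambda$-complete
$\lambda^+$-c.c.\ forcing notion forces that there are non-isomorphic
$M_1,M_2\in\PC(T_1,T)$ of cardinality $\lambda^+$ which are
$\EF^+_{\alpha,\lambda,\lambda^+}$-equivalent for all $\alpha<\lambda$.
\end{enumerate}

\noindent
He asks whether this can be done in ZFC \cite[Discussion 3.3]{Sh897}.
We show that the trivial forcing will do, by proving the following.

\begin{theorem}\label{main}
Let $T\subseteq T_1$ be complete first order theories, with $T$ not strongly
stable. Let $\lambda=\lambda^{\aleph_0}\ge|T_1|$ be infinite and let
$\mu=\lambda^+$. Then there are $M_1,M_2\in\PC(T_1,T)$ of cardinality $\mu$
such that:
\begin{enumerate}
\item[(a)] $M_1,M_2$ are $\EF^+_{\zeta,\theta,\chi,\mu}$-equivalent whenever
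$\mu^{|\zeta|}=\mu$ and $\aleph_0\le\theta\le\chi\le\mu$;
\item[(b)] there is no elementary embedding of $M_1$ into $M_2$.
\end{enumerate}
\end{theorem}

The models are built on two trees of sequences of rationals. Each level of
the first tree is a vector space, and the same level of the second is a
coset of it. Adding a node of the second tree therefore maps a bounded part
of the first tree onto the corresponding part of the second. These maps give
(a). Since they preserve levels, dimensions can be matched one level at a
time. The first tree has a branch of length $\mu$, namely zero, and the
second has none. This gives (b).

Compared with \cite{Sh897}, the forcing notion and its closure, density and
chain condition arguments are gone. So are the special class of index
structures, the transfer of dependence relations from index structures to
models, and the appeal to stability. We use only compactness, the
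Ehrenfeucht--Mostowski theorem, \L o\'s's theorem and basic facts on
pregeometries.

\subsection{Related Works}

For the ordinary game, Hyttinen and Tuuri \cite{HyTu} treated unstable
theories, using linear orders built from trees without long branches.
Hyttinen and Shelah \cite{HyShA,HyShB} treated unsuperstable theories.
Unsuperstability alone is not enough for $\EF^+$, by
\cite[Claim 1.9]{Sh897}. For unstable theories there is a separate ZFC
construction for $\EF^+$ in \cite[\S4]{Sh897}.

Several of our ingredients are borrowed. Comparing an abelian group with a
coset, and indexing generators by data from a play of the game, are ideas
from Shelah's constructions of equivalent structures with no prescribed
theory \cite{Sh836,HvSh,Sh907}. Claim \ref{trees} adapts them. An ultrapower
of a model with indiscernibles is used to realize the relevant types already
in \cite[Claim 2.4]{Sh897}, and our unions of ultrapowers are in the spirit
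of Keisler's limit ultrapowers \cite{Ke}. Claim \ref{antichain} is a variant
of the lemma of Baumgartner, Malitz and Reinhardt \cite{BMR} on finite
subsets of trees, and its proof follows the well-known ultrafilter proof of
that lemma. Answering a challenge with a bijection is familiar from Hella's
games \cite{He}.

\subsection{Notations and Basic Definitions}

\begin{notation}
1) $\tau_T$ is the vocabulary of $T$, and $\PC(T_1,T)$ is the class of
$\tau_T$-reducts of models of $T_1$.

\noindent
2) $\lh(s)$ is the length of the sequence $s$, and $s\trianglelefteq t$
means that $s$ is an initial segment of $t$. The words \emph{chain} and
\emph{comparable} always refer to $\trianglelefteq$.
\end{notation}

\begin{definition}\label{strong}
1) $T$ is \emph{unstable} if some model of $T$ contains tuples $\bar b_i$
$(i<\omega)$ such that, for some formula $\varphi$, we have
$\varphi(\bar b_i,\bar b_j)$ iff $i<j$.

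\noindent
2) $T$ is \emph{not strongly dependent} if there are formulas
$\varphi_n(\bar x,\bar y_n)$ and, in some model of $T$, tuples $\bar b^n_i$
$(n,i<\omega)$ such that for each $\eta\in{}^\omega\omega$ the following set
is consistent:
\[
\{\varphi_n(\bar x,\bar b^n_i):i=\eta(n)\}\cup
\{\neg\varphi_n(\bar x,\bar b^n_i):i\ne\eta(n)\}.
\]

\noindent
3) $T$ is \emph{not strongly stable} if (1) or (2) holds.
\end{definition}

\section{Games and equivalences}

A \emph{dependence relation} $R$ on a set specifies which finite subsets are
dependent, subject to the exchange principle. In other words, it is a
pregeometry. We write $x\,E_R\,y$ when $x$ and $y$ have the same closure.

\begin{definition}\label{game}
Let $M_1,M_2$ be models with the same vocabulary, $\zeta$ an ordinal,
$\aleph_0\le\theta\le\chi\le\mu$ cardinals, and $k\in\{1,2\}$. Two players,
ISO (she) and AIS (he), play for $\zeta$ rounds. ISO builds an increasing
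continuous sequence of partial isomorphisms $f_j$ from $M_1$ to $M_2$, with
$f_0=\emptyset$ and $|f_{j+1}\setminus f_j|<\chi$. In round $j$, AIS selects
one of two cases.

\step{Case 1} He names sets $A_\ell\subseteq M_\ell$ $(\ell=1,2)$ of
cardinality $<\chi$. She must arrange that $A_1\subseteq\Dom(f_{j+1})$ and
$A_2\subseteq\Rang(f_{j+1})$.

\step{Case 2} He names dependence relations $R_\ell$ on
${}^{\theta>}M_\ell$, an ordinal $\varepsilon<\theta$, and sets
$\cA_\ell\subseteq{}^\varepsilon M_\ell$ of cardinality $\le\mu$.
She then selects Subcase 2A or Subcase 2B.

\step{Subcase 2A} If $k=1$, she presents equivalence relations $E_\ell$ on
${}^{\theta>}M_\ell$ that refine both $E_{R_\ell}$ and equality of length.
She also presents a bijection $h$ from the $E_1$-classes onto the
$E_2$-classes that preserves length and $\min\{\dim,\mu\}$. He picks
$\bar a^1,\bar a^2$ with $h(\bar a^1/E_1)=\bar a^2/E_2$.

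If $k=2$, she presents a list of at most $\mu$ pairs
$(\bar a^1_\xi,\bar a^2_\xi)$ of tuples. For each $\ell$, the tuples
$\bar a^\ell_\xi$ must be distinct and $R_\ell$-independent, and their
closure must include $\cA_\ell$. He picks a pair $(\bar a^1,\bar a^2)$ from
the list, if it is not empty.

For either $k$, she must then arrange that $f_{j+1}(\bar a^1)=\bar a^2$.

\step{Subcase 2B} She chooses $f_{j+1}$ so that it maps some finite set $P$
of tuples, all of one length, to a set $P'$ such that $P$ is
$R_1$-independent iff $P'$ is $R_2$-dependent.

\medskip
ISO wins if she can always move. If she has a winning strategy for both
values of $k$, we call $M_1,M_2$
\emph{$\EF^+_{\zeta,\theta,\chi,\mu}$-equivalent}. We omit $\chi$ when it is
the cardinality of the models.
\end{definition}

\begin{discussion}
1) This is the game of \cite[Definition 1.7]{Sh897}, where $k=1$ is the
default. There $R_\ell$ must also satisfy a definability condition over the
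current position. We drop that condition, which can only help AIS.

\noindent
2) We have corrected three slips in the wording of that definition. It
sometimes has $f_j$ for $f_{j+1}$. For $k=2$ it asks for exactly $\mu$ pairs,
although the dimension may be smaller. For $k=1$ it states the refinement in
the opposite direction, and then ISO would lose even with $M_1=M_2$: AIS
could declare every nonempty set dependent and ask her to map $(a,a)$ to
$(a,b)$ with $a\ne b$. Remark \ref{other} deals with another way of
repairing this last point.
\end{discussion}

\begin{claim}\label{criterion}
Let $\mu$ be an infinite regular cardinal, and for $\ell=1,2$ let $M_\ell$ be
the union of an increasing sequence
$\langle M_{\ell,\alpha}:\alpha<\mu\rangle$. Suppose that there are partial
isomorphisms $F_\rho$ from $M_1$ to $M_2$, for $\rho\in{}^{\zeta\ge}\mu$,
such that:
\begin{enumerate}
\item[(a)] $\rho\trianglelefteq\rho'$ implies $F_\rho\subseteq F_{\rho'}$;
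\item[(b)] $F_{\rho^\frown\langle\alpha\rangle}$ maps $M_{1,\beta}$ onto
$M_{2,\beta}$ for every $\beta\le\alpha$.
\end{enumerate}
Then $M_1,M_2$ are $\EF^+_{\zeta,\theta,\chi,\mu}$-equivalent whenever
$\aleph_0\le\theta\le\chi\le\mu$.
\end{claim}

\begin{proof}
Before round $j$, ISO has a sequence $\rho\in{}^j\mu$ with
$f_j\subseteq F_\rho$. Write $G_\alpha=F_{\rho^\frown\langle\alpha\rangle}$.
She will always answer by adding to $f_j$ just the required part of some
$G_\alpha$, and will then append $\alpha$ to $\rho$. At limits she takes
unions, which is possible by (a).

As $\mu$ is regular, every subset of $M_\ell$ of cardinality $<\mu$ lies in
some $M_{\ell,\alpha}$. So in Case 1 any large enough $\alpha$ works.

In Case 2, if some $G_\alpha$ provides a move in Subcase 2B, she makes that
move. Otherwise each $G_\alpha$ preserves both dependence and independence
among tuples of any one length. For $\bar a\in{}^{\theta>}M_\ell$, let the
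rank $\rk(\bar a)$ be the least $\alpha$ such that $\bar a$ lies in
$M_{\ell,\alpha}$. By (b), $G_\alpha$ maps the tuples of rank $\beta$ onto
the tuples of rank $\beta$, for each $\beta\le\alpha$. Hence
\[
H(\bar a)=G_{\rk(\bar a)}(\bar a)
\]
defines a bijection from ${}^{\theta>}M_1$ onto ${}^{\theta>}M_2$, and ISO
can meet any single demand of the form $\bar a\mapsto H(\bar a)$.

If $k=1$, she takes $E_1,E_2$ to be equality and lets $h$ be induced by $H$.
Each singleton and its image have the same dimension, since $G_\alpha$
preserves dependence and independence.

If $k=2$, consider only tuples of length $\varepsilon$. For each $\alpha$,
let $B_\alpha$ be a basis of the tuples of rank $\alpha$ in $M_1$ over those
of smaller rank. Now $G_\alpha$ is a rank-preserving isomorphism between the
two pregeometries of tuples of rank $\le\alpha$. So
$H[B_\alpha]=G_\alpha[B_\alpha]$ is a basis of the same kind in $M_2$.
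By finite character, $B=\bigcup_\alpha B_\alpha$ and $H[B]$ are bases of
${}^\varepsilon M_1$ and ${}^\varepsilon M_2$. At most $\mu$ of the pairs
$(\bar a,H(\bar a))$ with $\bar a\in B$ are needed to span $\cA_1$ and
$\cA_2$, and she presents those.
\end{proof}

\begin{remark}\label{other}
For $k=1$ one could instead fix $E_\ell$ to be ``$E_{R_\ell}$-equivalent and
of equal length'', and ask only that $f_{j+1}$ map some member of the chosen
class into its partner. ISO wins this version too. She gives each class the
least rank of its members, and matches the classes of rank $\alpha$ by
$G_\alpha$.
\end{remark}

\section{The properties of $T$ and models built on trees}

From now until the end of the proof of Theorem \ref{main}, $T,T_1,\lambda,\mu$
are as in that theorem. Note that $2^{\aleph_0}\le\lambda$ and
$\mu^{\aleph_0}=\mu$.

\begin{definition}
1) Let $I={}^{\mu>}\bbQ$, ordered lexicographically: $s<t$ if $s$ is a proper
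initial segment of $t$, or if $s(\xi)<t(\xi)$ at the first place $\xi$ where
they differ.

\noindent
2) For $Z\subseteq I$, let $Z^\downarrow$ be the set of initial segments of
members of $Z$, and let $Z^\uparrow$ be the set of elements of $I$ that have
an initial segment in $Z$. Note that each $\{s\}^\uparrow$ is convex in
$(I,<)$.

\noindent
3) $J\subseteq I$ is a \emph{tree} if $J=J^\downarrow$. A
\emph{$\mu$-branch} of $J$ is a function $\mu\to\bbQ$ all of whose proper
initial segments are in $J$.

\noindent
4) $X\subseteq I$ is \emph{thin} if it is countable and is a union of
finitely many chains.
\end{definition}

The next claim is the only place where the assumption on $T$ is used.

\begin{claim}\label{EM}
There is a model $N$ of $T_1$ with Skolem functions, in a vocabulary of
cardinality $\le\lambda$, generated by an indiscernible sequence
$\langle d_t:t\in I\rangle$ of distinct elements, with the following
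property. For some $\tau_T$-formulas $\varphi_n(\bar x,\bar y_n)$ and some
tuples $\bar b^n_t$ in the Skolem hull of $d_t$ $(n<\omega,\ t\in I)$:
\begin{enumerate}
\item[$\circledast$] if $s_n<t_m$ for all $n,m<\omega$, then
\[
\{\varphi_n(\bar x,\bar b^n_{t_n})\wedge
\neg\varphi_n(\bar x,\bar b^n_{s_n}):n<\omega\}
\]
is finitely satisfiable.
\end{enumerate}
\end{claim}

\begin{proof}
First we find $\varphi_n$ and $\bar b^n_i$ $(i<\omega)$ such that
\begin{enumerate}
\item[$(*)$] if $k\ge1$ and $i_n<j_m<\omega$ for all $n,m<k$, then
\[
\exists\bar x\bigwedge_{n<k}\bigl(\varphi_n(\bar x,\bar b^n_{j_n})\wedge
\neg\varphi_n(\bar x,\bar b^n_{i_n})\bigr).
\]
\end{enumerate}
In case (1) of Definition \ref{strong}, put $\varphi_n=\varphi$ and
$\bar b^n_i=\bar b_i$; the witness is $\bar b_i$ for $i=\max_{n<k}i_n$.
In case (2), use any $\eta$ with $\eta(n)=j_n$ for $n<k$.

As $T$ is complete, compactness gives such tuples in a model of $T_1$.
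Choose distinct elements $d_i$ $(i<\omega)$ of this model. Expand it by
finite tuples $\bar g_n$ of unary functions with
$\bar g_n(d_i)=\bar b^n_i$, and then by Skolem functions (including
constants). The Ehrenfeucht--Mostowski theorem \cite[\S3.3]{CK} gives a model
$N$, generated by indiscernibles $\langle d_t:t\in I\rangle$, whose
increasing tuples satisfy every formula that holds of all increasing tuples
of the $d_i$. Put $\bar b^n_t=\bar g_n(d_t)$. Then $(*)$ gives $\circledast$.
\end{proof}

\begin{definition}\label{models}
Fix $N$ as above and a non-principal ultrafilter $D$ on $\omega$. Let
$N^*=N^\omega/D$, and identify $N$ with its diagonal copy. For $X\subseteq I$,
let $N(X)$ be the Skolem hull of $\{d_t:t\in X\}$, and let
$N^*(X)\subseteq N^*$ consist of the classes of sequences from $N(X)$.
For $J\subseteq I$ let
\[
M(J)=\bigcup\{N^*(X):X\subseteq J\text{ is thin}\}.
\]
\end{definition}

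\begin{claim}\label{basic}
1) $N^*(X)\prec N^*$ and $M(J)\prec N^*$.

\noindent
2) If $X$ is countable then $|N^*(X)|\le\lambda$. If $|J|=\mu$ then
$|M(J)|=\mu$.

\noindent
3) A countable set of formulas over $N(X)$ that is finitely satisfiable in $N$
is realized in $N^*(X)$.

\noindent
4) Each order isomorphism $p:X\to X'$ between subsets of $I$ induces an
isomorphism $p^*:N^*(X)\to N^*(X')$. The operation $p\mapsto p^*$ respects
identities, composition and restriction.
\end{claim}

\begin{proof}
1) Use $N(X)\prec N$ and \L o\'s's theorem. The union defining $M(J)$ is
directed.

\noindent
2) Use $\lambda^{\aleph_0}=\lambda$ and $\mu^{\aleph_0}=\mu$, and note that
$d_t\in M(J)$ for $t\in J$.

\noindent
3) Choose $\bar c_k$ in $N(X)$ satisfying the first $k$ formulas, and take
the class of $\langle\bar c_k:k<\omega\rangle$.

\noindent
4) By indiscernibility, $d_t\mapsto d_{p(t)}$ extends uniquely to an
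isomorphism $N(X)\to N(X')$. Apply it coordinatewise.
\end{proof}

We turn to trees with no $\mu$-branch. Call a family $\cU$ of finite subsets
of $I$ \emph{large} if for every countable $Z\subseteq I$ some $u\in\cU$ is
disjoint from $Z^\downarrow$.

\begin{claim}\label{antichain}
Let $J$ be a tree with no $\mu$-branch, and let $\cU_n$ $(n<\omega)$ be large
families of finite subsets of $J$. Then there are $u_n\in\cU_n$ such that,
for $m\ne n$, no member of $u_m$ is comparable with a member of $u_n$.
\end{claim}

\begin{proof}
A countable union of families that are not large is not large. So we may
assume that all $u\in\cU_n$ have the same size $k_n$; list each as
$\{u(i):i<k_n\}$. By largeness there is an ultrafilter $D_n$ on $\cU_n$ that
contains $\{u:u\cap Z^\downarrow=\emptyset\}$ for every countable $Z$.
For $i<k_n$ let
\[
C_{n,i}=\{s:s\trianglelefteq u(i)\text{ for $D_n$-almost all }u\}.
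\]
Any two members of $C_{n,i}$ have a common extension, so $C_{n,i}$ is a chain
in $J$. As $J$ has no $\mu$-branch, the union of this chain belongs to $I$.
Let $Z_*$ be the countable set of all these unions.

We choose $u_n\in\cU_n$, disjoint from $Z_*^\downarrow$, by induction on $n$.
Consider one of the finitely many $s\in\bigcup_{m<n}u_m$. For $D_n$-almost
all $u$, no member of $u$ is an initial segment of $s$, by the choice of
$D_n$. For $D_n$-almost all $u$, no member of $u$ extends $s$, because
$s\notin Z_*^\downarrow$ and so $s$ is in no $C_{n,i}$. Finally, $D_n$-almost
all $u$ are disjoint from $Z_*^\downarrow$. So $D_n$-almost any $u$ can serve
as $u_n$.
\end{proof}

\begin{claim}\label{key}
Let $J$ be a tree with no $\mu$-branch, and let $\bar e^n_\alpha$
$(n<\omega,\ \alpha<\mu)$ be finite tuples from $M(J)$. Then there are
unbounded sets $A_n\subseteq\mu$ with the following property. For each finite
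tuple $\bar c$ from $M(J)$ and all but finitely many $n$, the tuples
$\bar e^n_\alpha$ $(\alpha\in A_n)$ have the same type over $\bar c$.
\end{claim}

\begin{proof}
Types are computed in $N^*$. Let $\cU_n$ be the family of finite
$u\subseteq J$ such that, for some unbounded $A\subseteq\mu$, the tuples
$\bar e^n_\alpha$ $(\alpha\in A)$ have the same type over
$N^*(I\setminus u^\uparrow)$.

\step{Step A} It suffices to show that each $\cU_n$ is large.

Indeed, choose $u_n\in\cU_n$ by Claim \ref{antichain}, and let $A_n$ witness
that $u_n\in\cU_n$. A chain meets $u_n^\uparrow$ for at most one $n$. Any
$\bar c$ from $M(J)$ lies in $N^*(Y)$ for some thin $Y$. So for all but
finitely many $n$ we have $Y\subseteq I\setminus u_n^\uparrow$, and these $n$
are as required.

\medskip
So fix $n$ and a countable $Z\subseteq I$. For $t\in I$, let $r_Z(t)$ be the
shortest initial segment of $t$ outside $Z^\downarrow$, or $t$ itself if
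$t\in Z^\downarrow$.

\step{Step B} The function $r_Z$ takes at most $\lambda$ values.

Each value of $r_{\{z\}}$ is an initial segment of $z$ followed by at most
one rational, so $r_{\{z\}}$ takes at most $\lambda$ values. Also
$r_Z(t)=\bigcup_{z\in Z}r_{\{z\}}(t)$, and $\lambda^{\aleph_0}=\lambda$.

\step{Step C} Some $u\in\cU_n$ is disjoint from $Z^\downarrow$.

Choose thin sets $X_\alpha\subseteq J$ such that $\bar e^n_\alpha$ lies in
$N^*(X_\alpha)$. There are at most $2^{\aleph_0}\le\lambda$ countable order
types. So for some countable $X\subseteq I$ and $\mu$ many $\alpha$ there is
an order isomorphism $p_\alpha:X\to X_\alpha$. The pair
\[
\bigl((p_\alpha^*)^{-1}(\bar e^n_\alpha),\ r_Z\circ p_\alpha\bigr)
\]
has at most $\lambda$ possible values, by Claim \ref{basic}(2) and Step B.
Hence it is constant on an unbounded set $A\subseteq\mu$. The set
$u=r_Z[X_\alpha]\setminus Z^\downarrow\subseteq J$ is the same for all
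$\alpha\in A$. It is finite, because $X_\alpha$ is thin and $r_Z$ is constant
on each chain disjoint from $Z^\downarrow$.

Let $\alpha,\beta\in A$ and $p=p_\beta\circ p_\alpha^{-1}$. Then
$p^*(\bar e^n_\alpha)=\bar e^n_\beta$, and $r_Z(p(t))=r_Z(t)$ for all
$t\in X_\alpha$. So if $t\in Z^\downarrow$ then $p(t)=t$. Otherwise $t$ and
$p(t)$ both lie in the convex set $\{r_Z(t)\}^\uparrow\subseteq u^\uparrow$.
It follows that the union $q$ of $p$ with the identity on
$I\setminus u^\uparrow$ is a strictly increasing function. By Claim
\ref{basic}(1),(4), the map $q^*$ is elementary, fixes
$N^*(I\setminus u^\uparrow)$ pointwise, and sends $\bar e^n_\alpha$ to
$\bar e^n_\beta$. Thus $A$ witnesses that $u\in\cU_n$.
\end{proof}

\section{Constructing EF$^+$-equivalent non-isomorphic models}

\begin{claim}\label{trees}
There are trees $J_1,J_2\subseteq I$ of cardinality $\mu$ such that:
\begin{enumerate}
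\item[(a)] for each $\gamma<\mu$, the set $J_1\cap{}^\gamma\bbQ$ is a linear
subspace of ${}^\gamma\bbQ$, and $J_2\cap{}^\gamma\bbQ$ is a coset of it;
\item[(b)] if $\mu^{|\zeta|}=\mu$, then there are $s_{\zeta,\rho}\in J_2$ for
$\rho\in{}^{\zeta\ge}\mu$ such that
$\lh(s_{\zeta,\rho})\ge\sup\Rang(\rho)$, and $\rho\trianglelefteq\rho'$
implies $s_{\zeta,\rho}\trianglelefteq s_{\zeta,\rho'}$;
\item[(c)] $J_2$ has no $\mu$-branch.
\end{enumerate}
\end{claim}

\begin{proof}
The vector space ${}^\lambda\bbQ$ has dimension $2^\lambda\ge\mu$. Fix
linearly independent vectors $x_{\zeta,i,\beta}$ in it, for $i<\zeta<\mu$ and
$\beta<\mu$. We view sequences of rationals as cut into consecutive
\emph{blocks} of length $\lambda$.

Suppose that $\mu^{|\zeta|}=\mu$, so that $\zeta<\mu$, and let
$\rho\in{}^{\zeta\ge}\mu$. Let $s_{\zeta,\rho}\in I$ consist of
$\sup\Rang(\rho)$ blocks, where block number $\alpha$ is
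\[
x_{\zeta,i,\rho(i)}\qquad\text{for the least $i$ with }\rho(i)>\alpha.
\]
Call these sequences \emph{basic}. There are $\mu$ of them, and their lengths
are unbounded in $\mu$. Consider the finite sums
\[
\sum_{m<k}q_m\cdot(s_m\rest\gamma),
\]
where $\gamma<\mu$, $q_m\in\bbQ$, and each $s_m$ is basic of length
$\ge\gamma$. Let $J_1$ consist of the sums with $\sum q_m=0$, and $J_2$ of
those with $\sum q_m=1$. These are trees of cardinality $\mu$, and (a) and
(b) hold by construction.

For (c), suppose that $g$ is a $\mu$-branch of $J_2$. The least number of
summands needed to exhibit $g\rest\gamma$ as a member of $J_2$ is
non-decreasing in $\gamma$. As $\mu$ has uncountable cofinality, it is
bounded by some $k<\omega$. Block number $\alpha$ of $g$ is, in a unique way,
a linear combination of the $x_{\zeta,i,\beta}$. Its coefficients sum to $1$,
and only vectors with $\beta>\alpha$ occur. So the set $S$ of triples
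$(\zeta,i,\beta)$ that occur with non-zero coefficient in some block of $g$
has cardinality $\mu$.

On the other hand, any finitely many members of $S$ occur in blocks of just
$k$ basic sequences. Within one basic sequence, $\zeta$ is fixed and $i$
determines $\beta$. So at most $k$ values of $\zeta$ appear in $S$, and each
pair $(\zeta,i)$ appears with at most $k$ values of $\beta$. Since
$i<\zeta<\mu$, this gives $|S|\le\lambda$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M_\ell$ be the $\tau_T$-reduct of $M(J_\ell)$. By Claim
\ref{basic}(1),(2), it belongs to $\PC(T_1,T)$ and has cardinality $\mu$.

\step{Clause (a)} Put $J_{\ell,\alpha}=\{t\in J_\ell:\lh(t)\le\alpha\}$ and
$M_{\ell,\alpha}=M(J_{\ell,\alpha})$. Thin sets are countable, so $M_\ell$ is
the increasing union of the $M_{\ell,\alpha}$. For $s\in J_2$ define $p_s$ on
$J_{1,\lh(s)}$ by coordinatewise addition:
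\[
p_s(t)=t+s\rest\lh(t).
\]
By Claim \ref{trees}(a), $p_s$ maps $J_{1,\beta}$ onto $J_{2,\beta}$ for each
$\beta\le\lh(s)$. It preserves $<$ and $\trianglelefteq$ in both directions,
and so matches thin sets with thin sets. Hence $p_s^*$ maps $M_{1,\beta}$
isomorphically onto $M_{2,\beta}$ for each $\beta\le\lh(s)$. Also
$s\trianglelefteq s'$ implies $p_s\subseteq p_{s'}$. Given $\zeta$ with
$\mu^{|\zeta|}=\mu$, put
\[
F_\rho=p_s^*\rest M_{1,\lh(s)},\qquad\text{where }s=s_{\zeta,\rho}.
\]
By Claim \ref{trees}(b), these maps satisfy the hypotheses of Claim
\ref{criterion}.

\step{Clause (b)} Suppose that $\pi:M_1\to M_2$ is an elementary embedding.
Let $0_\alpha\in J_1$ be the zero sequence of length $\alpha$. These
sequences form a chain and are $<$-increasing in $\alpha$. Apply Claim
\ref{key} to $J_2$ and the tuples
$\bar e^n_\alpha=\pi(\bar b^n_{0_\alpha})$, obtaining unbounded sets $A_n$.
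Choose $\alpha_n\in A_n$ for all $n$, and then $\beta_n\in A_n$ above
$\sup_m\alpha_m$. The set $X=\{0_{\alpha_n},0_{\beta_n}:n<\omega\}$ is a
countable chain in $J_1$, so $N^*(X)\subseteq M(J_1)$. By $\circledast$ and
Claim \ref{basic}(3), there is $\bar c$ in $M_1$ satisfying
\[
\varphi_n(\bar c,\bar b^n_{0_{\beta_n}})\wedge
\neg\varphi_n(\bar c,\bar b^n_{0_{\alpha_n}})\qquad\text{for all }n<\omega.
\]
So for every $n$ the tuples $\bar e^n_{\alpha_n}$ and $\bar e^n_{\beta_n}$
have different types over $\pi(\bar c)$. This contradicts the choice of the
sets $A_n$.
\end{proof}

\begin{conclusion}\label{concl}
Let $T\subseteq T_1$ be complete first order theories, with $T$ not strongly
stable.

\noindent
1) If $\lambda=\lambda^{<\lambda}\ge\aleph_1+|T_1|$, then there are
non-isomorphic $M_1,M_2\in\PC(T_1,T)$ of cardinality $\lambda^+$ that are
$\EF^+_{\alpha,\lambda,\lambda^+}$-equivalent for every $\alpha<\lambda$.
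In particular, $\boxtimes$ holds with the trivial forcing.

\noindent
2) For every ordinal $\alpha$ there are arbitrarily large $\mu$ and
non-isomorphic $M_1,M_2\in\PC(T_1,T)$ of cardinality $\mu$ that are
$\EF^+_{\alpha,\theta,\mu}$-equivalent for all infinite $\theta\le\mu$.

\noindent
3) If $\lambda=\lambda^{\aleph_0}\ge|T_1|$ is infinite and
$2^\lambda=\lambda^+$, then the two models of Theorem \ref{main} are
equivalent in the games of every length $\alpha<\lambda^+$.
\end{conclusion}

\begin{proof}
Apply Theorem \ref{main}. In (1) we have $\lambda^{\aleph_0}=\lambda$. In
(2), take $\lambda=2^\kappa$ for any $\kappa\ge|\alpha|+|T_1|+\aleph_0$.
In all three cases, for $\alpha>0$, Hausdorff's formula gives
$(\lambda^+)^{|\alpha|}=\lambda^+\cdot\lambda^{|\alpha|}=\lambda^+$.
\end{proof}

\begin{discussion}
Part (2) establishes in ZFC, for every theory that is not strongly stable,
the non-structure property of \cite[Question 1.2, Version (A)$_1$]{Sh897}.

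Part (3) is the improvement anticipated in \cite[Remark 3.2]{Sh897}. Shelah
calls $(T,*)$ \emph{fat} if, for every $T_1\supseteq T$ and every infinite
$\kappa$, the class $\PC(T_1,T)$ has two non-isomorphic models of some regular
cardinality $\mu>\kappa$ that are
$\EF^+_{\alpha,\kappa,\kappa,\mu}$-equivalent for all $\alpha<\mu$. By (3),
this holds for every $T$ that is not strongly stable, provided that the GCH
holds from some point on. The standard class forcing of the GCH above a given
cardinal arranges this, and can be taken as complete as desired. So the
consistency of fatness, \cite[Conclusion 4.3(3)]{Sh897}, follows as well.
We do not claim fatness in ZFC alone.
\end{discussion}

\end{document}
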